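# Approximating Partition in O(n + ε^(−5/3)) time by gluing items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha, Węgrzycki and Włodarczyk gave a randomized FPTAS for Partition with running time $\tilde O(n+\varepsilon^{-5/3})$. We give a short, self-contained proof of their theorem. The algorithm glues pairs of nearly equal items until $O(\varepsilon^{-2/3})$ items remain, and then runs the classical dynamic program. It is deterministic, takes $O(n+\varepsilon^{-5/3})$ time with no logarithmic factors, and uses neither fast convolution nor additive combinatorics. The same gluing also recovers their weak approximation scheme for Subset Sum.

## 1. Introduction

Let $X$ be a multiset of $n$ positive integers, called *items*, and write $\Sigma(I)$ for the sum of a subset $I$. For a target $t$, let
$$\mathrm{OPT}=\max\{\Sigma(I): I\subseteq X,\ \Sigma(I)\le t\}.$$
Subset Sum asks for a subset attaining $\mathrm{OPT}$, and Partition is the case $t=\Sigma(X)/2$. Throughout, $0<\varepsilon<1$, and $\tilde O$ hides polylogarithmic factors. As usual, arithmetic on numbers of $O(\log(\Sigma(X)/\varepsilon))$ bits takes constant time.

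### Previous results

The following approximation schemes for Partition are known.

| Source | Time | Main tools |
|---|---|---|
| Gens, Levner [9, 10] | $O(\min\{n/\varepsilon,\ n+\varepsilon^{-2}\})$ | dynamic programming |
| Mucha, Węgrzycki, Włodarczyk [13] | $\tilde O(n+\varepsilon^{-5/3})$, randomized | Galil–Margalit dense Subset Sum, Bringmann's algorithm, FFT |
| Bringmann, Nakos [4] | $\tilde O(n+\varepsilon^{-3/2})$ | recursive approximate sumsets, rounding, FFT |
| Deng, Jin, Mao [8]; Wu, Chen [14] | $\tilde O(n+\varepsilon^{-5/4})$ | additive combinatorics, FFT |
| Chen, Lian, Mao, Zhang [6, 7] | $\tilde O(n+\varepsilon^{-1})$, deterministic in [7] | Szemerédi–Vu theorem, sparse convolution |

The last bound is essentially optimal under SETH [1]. The simplest earlier proof of a subquadratic bound that we know is that of Bringmann and Nakos. Section 4 compares it with ours.

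### What is new

Our contribution is a simpler proof of the main theorem of [13]. We do not improve the best known running time. We prove the theorem in a slightly stronger form than [13], without randomness or logarithmic factors.

**Theorem 1.** *Given a Partition instance, one can deterministically find a subset $I$ with $(1-\varepsilon)\mathrm{OPT}\le\Sigma(I)\le\mathrm{OPT}$ in time $O(n+\varepsilon^{-5/3})$.*

Section 2 contains the whole proof and uses no outside result. The new step is Lemma 1, an exchange argument that reduces the number of items to $O(\varepsilon^{-2/3})$. To our knowledge, this gives the first subquadratic scheme for Partition that does not use fast convolution.

Section 3 derives the companion theorem of [13] from the same lemma. Like [13], that section calls a near-linear exact algorithm for Subset Sum.

**Theorem 2.** *Given a Subset Sum instance, one can deterministically find a subset $I$ with $(1-\varepsilon)\mathrm{OPT}\le\Sigma(I)<(1+\varepsilon)t$ in time $\tilde O(n+\varepsilon^{-5/3})$.*

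### Borrowed ideas

Lemma 2 is the classical $O(n/\varepsilon)$ dynamic program [9], in the form used by Kellerer et al. [11]. Gluing tiny items (Round 0 below) is standard; see, for example, [7]. Passing to the complement of an overfull subset is as in [13].

Our later rounds are an inexact version of the rule that replaces $x,x,x$ by $x,2x$ [12], which [13] applies after rounding. Choosing between two opposite exchanges is in the spirit of pipage rounding [2].

## 2. Proof of Theorem 1

We will choose the unit of length so that a constant additive error is acceptable. Items may therefore be fractions. This is only notation, and the algorithm can keep working with the original integers.

*Window $j$* is the interval $[j,j+1)$. A subset $I$ is *within $r$ of $\tau$* if $|\Sigma(I)-\tau|\le r$.

We use one observation three times: if a short step is available in both directions, we can step toward the target.

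**Observation.** *Suppose that $r\ge1$, $|s-\tau|\le r$, and $s-1\le u\le s\le v\le s+1$. Then $|u-\tau|\le r$ or $|v-\tau|\le r$.*

*Proof.* If $s\ge\tau$, then $\tau-1\le u\le\tau+r$. Otherwise $\tau-r\le v\le\tau+1$. ∎

### 2.1 Gluing

To *glue* two items $a,b$ is to replace them by one item $a+b$ that remembers its two parts. Every subset of the new items unpacks to a subset of the old items with the same sum. Conversely, an old subset survives the gluing unless it *splits* the pair, meaning that it contains exactly one of $a,b$.

Given an integer $k\ge1$, the procedure $\mathrm{Glue}(X,k)$ runs the following rounds.

> **Round 0.** While window $0$ contains two items, glue them.
>
> **Round $j$, for $j=1,\dots,k-1$.** Sort the items now in window $j$, and cut the window into $k$ half-open *cells* of length $1/k$. In each nonempty cell, set aside the largest item as the *spare*. Pair the other items of the cell in sorted order (first with second, third with fourth, and so on), leaving at most one over. Glue every pair.

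**Lemma 1.** *The output $Y$ of $\mathrm{Glue}(X,k)$ has the following properties.*

*(a) At most $2k^2$ items of $Y$ are smaller than $k$.*

*(b) For every $\tau$ and every $r\ge1$, if $X$ has a subset within $r$ of $\tau$, then $Y$ has a subset within $r+1$ of $\tau$.*

*(c) $Y$ is computed in time $O(n+k+m\log m)$, where $m=\min\{n,\Sigma(X)+1\}$.*

*Proof.* **(a)** Round 0 leaves at most one item in window $0$. An item created in Round $j\ge1$ has size at least $2j\ge j+1$. So Round $j$ leaves at most two items in each cell of window $j$, and no later round adds any. In total, at most $1+2k(k-1)\le2k^2$ items are smaller than $k$.

**(b)** We show that Round 0 does not increase $r$, and that each of the other $k-1$ rounds increases it by at most $1/k$.

*Round 0.* Suppose that a subset within $r$ of $\tau$ splits the pair about to be glued. Dropping the member it contains lowers its sum by less than $1$. Adding the other member raises its sum by less than $1$. Both results survive the gluing, and by the Observation one of them is within $r$ of $\tau$.

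*Round $j\ge1$.* Among the subsets of the current items that are within $r$ of $\tau$, choose $I$ to split the fewest pairs of this round. We claim that $I$ splits at most one pair.

Suppose that it splits both $\{a,b\}$ and $\{a',b'\}$, where $a,a'\in I$. The pairs were formed in sorted order, so we may assume $\max(a,b)\le\min(a',b')$. All four items lie in one window. Hence:

- replacing $a'$ by $b$ lowers $\Sigma(I)$ by an amount in $[0,1)$;
- replacing $a$ by $b'$ raises $\Sigma(I)$ by an amount in $[0,1)$.

After either replacement, neither of the two pairs is split, and no other pair is affected. By the Observation, one of the results is within $r$ of $\tau$. This contradicts the choice of $I$ and proves the claim.

If $I$ splits no pair, it survives the round. Otherwise it splits exactly one pair $\{a,b\}$, say with $a\in I$. Let $z$ be the spare of that pair's cell. If $z\in I$, replace $z$ by $b$. If $z\notin I$, replace $a$ by $z$. The sum changes by less than $1/k$. Since $z$ belongs to no pair, the new subset splits no pair and survives the round.

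**(c)** Round 0 is one scan with a running sum, and it leaves at most $m$ items. Each gluing reduces the number of items, so fewer than $m$ further items are ever created. Keep one bucket for each of the windows $1,\dots,k-1$. Each item is then sorted and scanned in at most one of the remaining rounds. ∎

The saving comes from the claim in (b). Rounding the items to their cells could cost $1/k$ for every *item*, whereas gluing costs $1/k$ for every *window*.

### 2.2 The classical dynamic program

**Lemma 2.** *Given positive items $Y=\{y_1,\dots,y_p\}$ and a target $\tau$, one can find in time $O(p\,(\Sigma(Y)+1))$ a subset $I$ with the following property. For every $r\ge1$, if some subset of $Y$ is within $r$ of $\tau$, then so is $I$.*

*Proof.* Let $L_0=\{0\}$. Obtain $L_i$ from $L_{i-1}\cup(L_{i-1}+y_i)$ by keeping only the smallest and the largest number in each window. Every entry of $L_i$ is a subset sum of $y_1,\dots,y_i$, and back pointers record the subset. Output the subset for the entry of $L_p$ nearest to $\tau$. Each list has at most $2(\Sigma(Y)+1)$ entries and is computed by merging two sorted lists, which gives the time bound.

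Suppose that some subset is within $r$ of $\tau$. We show by induction on $i$ that there are $s\in L_i$ and $R\subseteq\{y_{i+1},\dots,y_p\}$ with
$$|s+\Sigma(R)-\tau|\le r.$$
The case $i=0$ is the assumption, and the case $i=p$ proves the lemma.

Take $s$ and $R$ for $i-1$. If $y_i\in R$, remove it from $R$ and add it to $s$. Now $s\in L_{i-1}\cup(L_{i-1}+y_i)$, so $L_i$ contains numbers $u\le s\le v$ in the window of $s$. By the Observation with target $\tau-\Sigma(R)$, one of $u,v$ can replace $s$. ∎

### 2.3 The algorithm

Let $t=\Sigma(X)/2$. If some item exceeds $t$, the other items form an optimal solution. Otherwise $\mathrm{OPT}\ge t/2$. To see this, take the shortest prefix of the items whose sum exceeds $t$. Its last item is feasible, the rest of the prefix is feasible, and one of the two has sum at least $t/2$.

Put $k=\lceil(4/\varepsilon)^{1/3}\rceil$, and choose the unit so that $t=k^3$.

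> 1. Compute $Y=\mathrm{Glue}(X,k)$.
> 2. Apply Lemma 2 to $Y$ with target $t$, and unpack the result to a subset $I\subseteq X$.
> 3. Return the lighter of $I$ and $X\setminus I$.

*Running time.* Since $\Sigma(X)=\Sigma(Y)=2k^3$, Step 1 takes time $O(n+k^3\log k)$, and at most $2k^2$ items of $Y$ have size at least $k$. With Lemma 1(a), this gives $|Y|\le4k^2$. The dynamic program therefore takes time $O(k^2\cdot k^3)$. Unpacking and Step 3 take time $O(n)$. The total is $O(n+k^5)=O(n+\varepsilon^{-5/3})$.

*Correctness.* An optimal subset is within $r=t-\mathrm{OPT}+1\ge1$ of $t$. By Lemmas 1(b) and 2, the subset $I$ is within $r+1$ of $t$. The returned subset has sum
$$t-|\Sigma(I)-t|\ \ge\ t-(r+1)\ =\ \mathrm{OPT}-2\ \ge\ (1-\varepsilon)\mathrm{OPT},$$
where the last step uses $\varepsilon\,\mathrm{OPT}\ge\varepsilon k^3/2\ge2$. This sum is at most $t$, and hence at most $\mathrm{OPT}$. This proves Theorem 1. ∎

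## 3. Weak approximation of Subset Sum

This section uses the following result.

**Fact** (Bringmann [3], randomized; Chan [5], deterministic). *Given a multiset of $p$ positive integers and an integer $T$, the set of all its subset sums in $[0,T]$ can be computed in time $\tilde O(p+T)$.*

A subset attaining a given subset sum $s\le T$ can be found within the same bound. Split the items into two halves, compute the subset sums up to $s$ of each half, find a decomposition $s=s_1+s_2$, and recurse. There are $O(\log p)$ levels. On each level the item counts total at most $p$ and the targets total at most $s$.

*Proof of Theorem 2.* Discard the items larger than $t$. If the remaining items sum to at most $t$, return them. Otherwise $\mathrm{OPT}\ge t/2$, by the prefix argument of Section 2.3.

Put $k=\lceil(12/\varepsilon)^{1/3}\rceil$, choose the unit so that $t=k^3\ge12$, and compute $Y=\mathrm{Glue}(X,k)$. By Lemma 1(b) with $\tau=\mathrm{OPT}$ and $r=1$, some $J\subseteq Y$ is within $2$ of $\mathrm{OPT}$.

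Round every item of $Y$ up to a multiple of $1/k^2$, and write $\hat\Sigma$ for rounded sums. A subset $A\subseteq Y$ with $\Sigma(A)\le2t$ has at most $2k^2$ items of size at least $k$. By Lemma 1(a), it has at most $4k^2$ items in all. Thus
$$\Sigma(A)\le\hat\Sigma(A)\le\Sigma(A)+4\qquad\text{whenever }\Sigma(A)\le2t.\tag{1}$$
In particular, $\hat\Sigma(J)\le t+6$.

Use the Fact to find $I\subseteq Y$ maximizing $\hat\Sigma(I)$ subject to $\hat\Sigma(I)\le t+6$. After multiplication by $k^2$, this is an integer instance with $T=k^2(t+6)=O(k^5)$. So the total time, including gluing, is $\tilde O(n+\varepsilon^{-5/3})$.

We have $\Sigma(I)\le t+6\le2t$. By (1) and the choice of $I$,
$$\Sigma(I)\ \ge\ \hat\Sigma(I)-4\ \ge\ \hat\Sigma(J)-4\ \ge\ \mathrm{OPT}-6.$$
Since $6\le\varepsilon t/2\le\varepsilon\,\mathrm{OPT}$, unpacking $I$ gives the required subset. ∎

With Bringmann's algorithm in place of Chan's, the same argument gives the randomized statement of [13].

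## 4. Comparison with earlier proofs

The proof in [13] treats large items, sparse small items and dense small items separately. In the dense case it also separates central targets from marginal ones. It relies on the Galil–Margalit theorem and on Bringmann's algorithm, and it joins the cases through approximate membership oracles and FFT. Our proof of Theorem 1 uses none of these.

Bringmann and Nakos [4] removed the additive combinatorics. They divide the items into groups of balanced sum and approximate the subset sums of each group by a recursion of sparse approximate sumsets. They then round these sets, add them in a tree of FFT convolutions, and trace a solution back through the computation.

Their first stage can be shortened by running Lemma 2's dynamic program on each group. Even then, their proof needs the grouping, the rounding analysis, the FFT and the recovery of a solution from the convolution tree, all in addition to that dynamic program. Ours needs only Lemma 1 in addition to it, and runs the dynamic program once, on an ordinary Partition instance.

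The schemes in [6, 7, 8, 14] reach better exponents still, but they use both fast convolution and structure theorems from additive combinatorics.
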